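\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ns}[1]{\Vert#1\Vert^2}
\def\dt{\partial_t}
\def\p{\partial}
\def\nab{\nabla}
\def\ls{\lesssim}
\def\ep{\varepsilon}
\def\sg{\mathbb{D}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\fN{\mathfrak{N}}
\def\fX{\mathfrak{X}}
\def\Hb{{}_0H^1}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\title[Viscous surface waves]{Zero surface tension limit of viscous surface waves via a Stokes corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}

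\begin{document}

\begin{abstract}
We give a short proof of the theorems of Tan and Wang on the local and global zero surface tension limit for a layer of viscous incompressible fluid. We subtract from the velocity an explicit Stokes flow that carries the gravity-capillary stress. This turns the kinematic condition into a damped linear transport equation and leaves only small or lower order surface terms in the fluid equations. One contraction argument then gives local solutions for all surface tension coefficients in $[0,1]$, and one energy inequality gives the global bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equations in Eulerian coordinates}
Let $\Sigma$ be either $\mathbb{R}^2$ or a torus $(L_1\mathbb{T})\times(L_2\mathbb{T})$. At time $t$ the fluid fills
\[
\Omega(t)=\{y\in\Sigma\times\mathbb{R}\mid -b(y_1,y_2)<y_3<\eta(y_1,y_2,t)\}.
\]
The depth $b\ge b_->0$ is smooth and, if $\Sigma=\mathbb{R}^2$, has a positive limit at infinity. Smoothness is understood to include boundedness of the derivatives, as is tacit in \cite{TW}. With viscosity and gravity normalized to $1$, the velocity $u$, the pressure $p$ and the height $\eta$ obey
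\begin{equation}\label{euler}
\begin{cases}
\dt u+u\cdot\nab u+\dv S(p,u)=0,\quad \dv u=0&\text{in }\Omega(t)\\
S(p,u)\cN=(\eta-\sigma H)\cN,\quad \dt\eta=u\cdot\cN&\text{on }\{y_3=\eta\}\\
u=0&\text{on }\Sigma_b:=\{y_3=-b\}.
\end{cases}
\end{equation}
Here $S(p,u)=pI-\sg u$, $\sg u=\nab u+\nab u^T$, and $\sigma\in[0,1]$ is the coefficient of surface tension. Marking horizontal operators by a star, we have set
\[
\cN=(-\nab_*\eta,1),\qquad H=\dv_*\big((1+|\nab_*\eta|^2)^{-1/2}\nab_*\eta\big).
\]

\subsection{The equations in geometric form}
Let $\Omega=\{-b<x_3<0\}$ and identify $\Sigma$ with its upper boundary. For a function $g$ on $\Sigma$, let $\bar g=\mathcal{P}g=e^{x_3|D|}g$ be its harmonic extension, where $|D|=(-\Delta_*)^{1/2}$. Beale's flattening \cite{B2} is the map $\Phi(x)=x+\theta e_3$, and we put
\[
\theta=(1+x_3/b)\bar\eta,\qquad \zeta=\nab\theta,\qquad J=\det\nab\Phi=1+\zeta_3,\qquad \cA=(\nab\Phi)^{-T}.
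\]
A subscript $\cA$ on an operator means that each $\p_i$ is replaced by $\cA_{ij}\p_j$. Pulling \eqref{euler} back by $\Phi$ gives
\begin{equation}\label{geo}
\begin{cases}
\dt u-J^{-1}\dt\theta\,\p_3u+u\cdot\nab_\cA u+\dv_\cA S_\cA(p,u)=0,\quad \dv_\cA u=0&\text{in }\Omega\\
S_\cA(p,u)\cN=(\eta-\sigma H)\cN,\quad \dt\eta=u\cdot\cN&\text{on }\Sigma\\
u=0&\text{on }\Sigma_b,
\end{cases}
\end{equation}
with initial condition $(u,\eta)|_{t=0}=(u_0,\eta_0)$.

\subsection{Main results}
The Sobolev theory of \eqref{euler} begins with Beale, who constructed local solutions for $\sigma=0$ \cite{B1} and small global solutions for fixed $\sigma>0$ \cite{B2}. For $\sigma=0$, Guo and Tice developed a local theory in the form \eqref{geo} \cite{GT1} and a two-tier energy method for global existence and decay \cite{GT2}. That case was taken further by Wu \cite{Wu}, Wang \cite{W} and Gui \cite{Gui}. Tan and Wang \cite{TW} joined the two regimes by proving local and global estimates that are uniform in $\sigma$. A related limit for Faraday waves is treated by an energy method in \cite{ATWY}. Our purpose is to give a simpler proof of the two main theorems of \cite{TW}.

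Fix an integer $N\ge3$ and write $n=2N$ throughout. The functionals of \cite{TW} are
\begin{align*}
\cE_m^\sigma&=\sum_{j=0}^m\ns{\dt^ju}_{2m-2j}+\sum_{j=0}^{m-1}\ns{\dt^jp}_{2m-2j-1}+\ns{\eta}_{2m}+\sigma\ns{\eta}_{2m+1}+\sum_{j=1}^{m+1}\ns{\dt^j\eta}_{2m-2j+3/2},\\
\cD_m^\sigma&=\sum_{j=0}^m\ns{\dt^ju}_{2m-2j+1}+\sum_{j=0}^{m-1}\ns{\dt^jp}_{2m-2j}+\ns{\eta}_{2m-1/2}+\sigma^2\ns{\eta}_{2m+3/2}\\
&\qquad+\ns{\dt\eta}_{2m-1/2}+\sigma^2\ns{\dt\eta}_{2m+1/2}+\sum_{j=2}^{m+1}\ns{\dt^j\eta}_{2m-2j+5/2}
\end{align*}
for $m\ge2$, together with
\begin{gather*}
\cF=\ns{\eta}_{4N+1/2},\qquad \cE_0^\sigma=\ns{u_0}_{4N}+\ns{\eta_0}_{4N+1/2}+\sigma\ns{\eta_0}_{4N+1},\\
\cK_{2N}^\sigma(T)=\sup_{[0,T]}\cE_{2N}^\sigma+\int_0^T\cD_{2N}^\sigma+\ns{\dt^{2N+1}u}_{\cX_T^*}+\sup_{[0,T]}\cF,\\
\cG_{2N}^\sigma(T)=\sup_{[0,T]}\cE_{2N}^\sigma+\int_0^T\cD_{2N}^\sigma+\sup_{t\le T}(1+t)^{4N-8}\cE_{N+2}^\sigma(t)+\sup_{t\le T}\frac{\cF(t)}{1+t}.
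\end{gather*}
The space $\cX_T$ consists of the $\psi\in L^2(0,T;H^1)$ with $\dv_\cA\psi=0$ and $\psi|_{\Sigma_b}=0$. A field $f$ acts on it by $\int_0^T\!\int_\Omega Jf\cdot\psi$. By a \emph{solution} on $[0,T]$ we mean a solution of \eqref{geo} with $\inf J>0$ and $\sup(\cE_n^\sigma+\cF)+\int_0^T\cD_n^\sigma<\infty$.

We call $(u_0,\eta_0)$ \emph{compatible} if there are $u_j\in H^{2n-2j}$, $\eta_j\in H^{2n-2j+3/2}$ for $1\le j\le n$, and $p_j\in H^{2n-2j-1}$ for $0\le j<n$, which have the following properties when used as the $j$-th time derivatives at $t=0$:
\begin{enumerate}
\item each equation in \eqref{geo} holds at $t=0$, along with its first $n-1$ time derivatives;
\item $\dt^n(J\cA^Tu)(0)$ is $L^2$-orthogonal to $\nab\phi$ for all $\phi\in H^1(\Omega)$ vanishing on $\Sigma$.
\end{enumerate}
Data satisfying the $(2N)^{th}$ compatibility conditions of \cite{TW} are compatible. Indeed, there the momentum, kinematic and normal stress equations in (1) are used to define $u_j,\eta_j,p_j$, the remaining equations in (1) are the conditions imposed, and (2) is the equation that defines $p_{n-1}$.

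\begin{thm}[Tan--Wang]\label{lwp}
There are a universal $\ep_0>0$ and a universal polynomial $P$ with $P(0)=0$ for which the following holds. Let $0\le\sigma\le1$, and let $(u_0^\sigma,\eta_0^\sigma)$ be compatible, with $\cE_0^\sigma<\infty$ and $\ns{\eta_0^\sigma}_{4N-1/2}\le\ep_0/2$. Then \eqref{geo} has a unique solution $(u^\sigma,p^\sigma,\eta^\sigma)$ on $[0,T_0]$, where $T_0>0$ depends only on an upper bound for $\cE_0^\sigma$, and
\begin{equation}\label{lbound}
\cK_{2N}^\sigma(T_0)\le P(\cE_0^\sigma),\qquad \sup_{[0,T_0]}\ns{\eta^\sigma}_{4N-1/2}\le\ep_0.
\end{equation}
Suppose in addition that, as $\sigma\to0$,
\begin{equation}\label{dataconv}
u_0^\sigma\to u_0\text{ in }H^{4N},\qquad\eta_0^\sigma\to\eta_0\text{ in }H^{4N+1/2},\qquad\sqrt\sigma\,\eta_0^\sigma\to0\text{ in }H^{4N+1}.
\end{equation}
Then these solutions converge on $[0,T_0]$ to the unique solution with $\sigma=0$ and data $(u_0,\eta_0)$, and the limit obeys \eqref{lbound} with $\sigma=0$.
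\end{thm}

\begin{thm}[Tan--Wang]\label{gwp}
Let $\Sigma$ be a torus. There are universal $\delta_0,C>0$ for which the following holds. Let $0\le\sigma\le1$, and let $(u_0^\sigma,\eta_0^\sigma)$ be compatible, with $\int_\Sigma\eta_0^\sigma=0$ and $\cE_0^\sigma\le\delta_0$. Then \eqref{geo} has a unique solution on $[0,\infty)$, and
\begin{equation}\label{gbound}
\cG_{2N}^\sigma(\infty)\le C\cE_0^\sigma.
\end{equation}
Under \eqref{dataconv} these solutions converge on $[0,\infty)$ to the unique solution with $\sigma=0$ and data $(u_0,\eta_0)$, and the limit obeys \eqref{gbound} with $\sigma=0$.
\end{thm}

\begin{remark}
Convergence has the same meaning as in \cite{TW}. It is weak or weak-$*$ in the norms that make up $\cK_{2N}^0$, respectively $\cG_{2N}^0$, and therefore strong after any compact embedding.
\end{remark}

Let us describe the proof. The natural iteration solves in turn a Stokes problem for $u$ and a transport equation for $\eta$. It works for $\sigma=0$ \cite{GT1}, but for $\sigma>0$ it loses a derivative through the curvature. For this reason \cite{TW} adds an artificial viscosity and a compensator to the kinematic equation, solves the regularized problem, removes the regularization, and then proves estimates independent of $\sigma$.

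We remove the loss by a change of unknown. Let
\[
\Lambda=(1-\Delta_*)^{1/2},\qquad L=1-\sigma\Delta_*,\qquad B=\tfrac12\Lambda^{-1}L.
\]
Up to lower order terms, the Stokes flow in a half space with normal stress $L\eta$ is an explicit field $U\eta$. Its boundary value is $-B\eta\,e_3$, which has \emph{no horizontal component}. In terms of $z=u-U\eta$ the kinematic condition therefore reads
\[
\dt\eta+z\cdot\nab_*\eta+B\eta=z_3.
\]
For given $z$ this equation is linear. Testing it with $\eta$ and $B\eta$ in $H^{4N+1/2}$ produces exactly the spatial norms of $\eta$ in $\cF$, $\cE_{2N}^\sigma$ and $\cD_{2N}^\sigma$. The stress $L\eta$, meanwhile, has disappeared from the problem for $z$. So Theorem \ref{lwp} follows from a single contraction argument for $z$. For Theorem \ref{gwp}, the same scalar equation replaces all the localized horizontal energy estimates in the fluid. No regularization of \eqref{geo}, time-dependent Galerkin basis or variable coefficient elliptic theory is needed, and no lemma of \cite{TW} is assumed.

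Several ingredients are borrowed. The solenoidal unknown $J\cA^Tu$ is Beale's \cite{B2}. The scheme of bounding iterates in a high norm and contracting in a low one is that of \cite{GT1}, and the balance of decay against growth in Proposition \ref{apriori} is the two-tier argument of \cite{GT2}. That capillarity acts on a viscous surface as a first order dissipation is well known: see G\"unther and Prokert \cite{GP} for quasistationary Stokes flow, and the boundary symbol analysis of Pr\"uss and Simonett \cite{PS}. The map from normal stress to normal velocity is also central to the recent work of Banihashemi and Nguyen \cite{BN} on traveling waves. What we add is the use of the explicit corrector $U\eta$ in the nonlinear problem, uniformly in $\sigma$.

\subsection{Notation}
We write $\norm{\cdot}_s$ for the $H^s$ norm on $\Omega$ or $\Sigma$, according to where the function is defined, and $(\cdot,\cdot)$ for the $L^2$ product. We abbreviate $L^r(0,T;X)$ to $L^rX$ and $L^2(0,T)$ to $L^2_T$. At a fixed time we use the parabolic norms
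\[
|f|_k=\sum_{2j\le k}\norm{\dt^jf}_{k-2j},\qquad [f]_k=\sum_{2j<k}\norm{\dt^jf}_{k-2j},
\]
which coincide for odd $k$. In the order $|\alpha|$ of a space-time derivative $\p^\alpha$, each $\dt$ counts twice. We set
\[
\Hb=\{\varphi\in H^1(\Omega;\mathbb{R}^3)\mid\varphi|_{\Sigma_b}=0\},\qquad\cV=\{\varphi\in\Hb\mid\dv\varphi=0\}.
\]
Constants $c,C>0$, and those implied by $\ls$, are universal: they depend only on $N$ and $\Omega$. For $r\ge0$, the symbol $C_r$ stands for a quantity of the form $C(1+r)^C$. We usually drop the superscript $\sigma$. Note that, uniformly in $\sigma$,
\[
\norm{L\eta}_s\simeq\norm{\eta}_s+\sigma\norm{\eta}_{s+2},\qquad\ns{L^{1/2}\eta}_s\simeq\ns{\eta}_s+\sigma\ns{\eta}_{s+1}.
\]

\section{Preliminaries}

\subsection{Analytic tools}
Since the depth is bounded, Plancherel's theorem gives
\begin{equation}\label{poisson}
\norm{\bar g}_k+\norm{x_3\nab\bar g}_k\ls\norm{g}_{k-1/2}\qquad(k=0,1,2,\dots).
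\end{equation}
On $\Omega\cap\{x_3\le-b_-/4\}$, every Sobolev norm of $\bar g$ is controlled by any Sobolev norm of $g$. For $\varphi\in\cV$ we have $\int_\Sigma\varphi_3g=(\varphi,\nab\bar g)$, so the trace inequality
\begin{equation}\label{ntrace}
\norm{\varphi_3}_{H^{k-1/2}(\Sigma)}\ls\norm{\varphi}_k\qquad(\varphi\in\cV)
\end{equation}
holds for $k=0$ as well as for $k\ge1$.

The letter $a$ will denote various smooth tensor-valued functions on the open unit ball of $\mathbb{R}^3$, and $a_0$ those which vanish at the origin. We use Moser's inequalities $\norm{fg}_k\ls\norm{f}_{L^\infty}\norm{g}_k+\norm{f}_k\norm{g}_{L^\infty}$ and, for $\norm{\zeta}_{L^\infty}\le1/2$, $\norm{a_0(\zeta)}_k\ls\norm{\zeta}_k$. Here are their parabolic counterparts.

\begin{lem}\label{prod}
For $k\ge2$,
\begin{equation}\label{tame}
|fg|_k\ls\norm{f}_2|g|_k+|f|_k\norm{g}_2+[f]_{k-1}[g]_{k-1}.
\end{equation}
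In particular $|fg|_k\ls|f|_k|g|_k$. If $\norm{\zeta}_{L^\infty}\le1/2$, then $|a_0(\zeta)|_k\le C_{|\zeta|_k}|\zeta|_k$.
\end{lem}
\begin{proof}
We use $H^2\cdot L^2\subset L^2$ and $H^1\cdot H^1\subset L^2$. Consider $\p^\alpha f\,\p^\beta g$ with $|\alpha|+|\beta|\le k$. If $|\alpha|\le1$ or $|\beta|\le1$, its $L^2$ norm is bounded by one of the first two terms in \eqref{tame}. Otherwise $|\alpha|,|\beta|\le k-2$, and the $H^1$ norms of the two factors are bounded by $[f]_{k-1}$ and $[g]_{k-1}$.

For the last claim expand $\p^\alpha a_0(\zeta)$ by the chain rule. In a term with two differentiated factors, both lie in $H^1$. In a term with three or more, all lie in $H^2$.
\end{proof}

We also need three standard facts about time dependence.

\begin{lem}\label{time}
\begin{enumerate}
\item If $|f|_{2m+1}\in L^2_T$, then $\dt^jf\in C([0,T];H^{2m-2j})$ for $j<m$, and for $s\le t$
\[
[f(t)]_{2m}^2\ls[f(s)]_{2m}^2+\int_s^t|f|_{2m+1}^2.
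\]
\item Let $z_j\in H^{2n-2j}$, $0\le j<n$, vanish on $\Sigma_b$. There is a $z$ vanishing on $\Sigma_b$ with $\dt^jz(0)=z_j$ and $\int_0^\infty|z|_{2n+1}^2\ls\sum\ns{z_j}_{2n-2j}$.
\item Let $\rho\ge I/2$ be a symmetric matrix field with $\rho,\dt\rho$ bounded. If $\xi\in L^2\cV$ and $\dt(\rho\xi)\in L^2\cV^*$, then $\xi\in C([0,T];L^2)$ and $\frac{d}{dt}(\rho\xi,\xi)=2\langle\dt(\rho\xi),\xi\rangle-(\dt\rho\,\xi,\xi)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) and (2), extend all functions to $\Sigma\times\mathbb{R}$ by a fixed extension operator. Then (1) follows from $\frac{d}{dt}\ns{g}_k\le2\norm{g}_{k+1}\norm{\dt g}_{k-1}$. For (2), take $\sum_j\frac{t^j}{j!}\omega(t(1-\Delta))z_j$, where $\omega\in C_c^\infty(\mathbb{R})$ equals $1$ near $0$. Then subtract the image of its trace on $\Sigma_b$ under a time-independent lifting that is bounded from $H^{k-1/2}$ to $H^k$ for $1\le k\le2n+1$. This does not alter the $z_j$.

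For (3), reflect $\rho$ and $\xi$ evenly at the endpoints and let $\xi_\tau$ be a mollification in time. By Friedrichs' commutator lemma, $\dt(\rho\xi_\tau)\to\dt(\rho\xi)$ in $L^2\cV^*$. The identity holds for $\xi_\tau$ and for $\xi_\tau-\xi_{\tau'}$. Hence $\xi_\tau$ is Cauchy in $C([0,T];L^2)$, and the identity passes to the limit.
\end{proof}

\subsection{Elliptic estimates}
We quote the following classical constant coefficient results in the fixed domain $\Omega$; see \cite{ADN,B1,SS}.

First, Korn's inequality gives $(\sg\varphi,\nab\varphi)\ge c\ns{\varphi}_1$ on $\Hb$.

Second, the $L^2$-orthogonal projection $\mathbb{P}$ with kernel $\{\nab\phi\mid\phi\in H^1,\ \phi|_\Sigma=0\}$ is bounded on every $H^k$. It is the identity on $\cV$.

Third, suppose that $z\in\Hb$ and $F,G\in L^2$ satisfy $(\sg z,\nab\varphi)=(F,\varphi)+(G,\nab\varphi)$ for all $\varphi\in\cV$. Then there is a unique $q\in L^2$, depending linearly and boundedly on $(z,F,G)$, such that this identity holds on all of $\Hb$ with $\sg z-qI$ in place of $\sg z$. For $k\ge1$,
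\begin{equation}\label{stokes}
\norm{z}_{k+1}+\norm{q}_k\ls\norm{F}_{k-1}+\norm{G}_k+\norm{\dv z}_k
\end{equation}
whenever the right side is finite. In that case $\dv(S(q,z)+G)=F$ in $\Omega$ and $(S(q,z)+G)e_3=0$ on $\Sigma$.

\section{The reduced problem}

Whenever $\eta$ determines the geometry we shall have
\begin{equation}\label{small}
\norm{\eta}_{2n-1/2}\le\ep,\qquad\text{and hence}\qquad\norm{\zeta}_{2n-1}\ls\ep.
\end{equation}
The small universal number $\ep$ is fixed in Section \ref{local}. The constants in this section do not depend on it.

\subsection{Perturbed form of the equations}
Put $M=J^{-1}\nab\Phi$, so that $M^{-1}=J\cA^T$, and define
\[
v=M^{-1}u,\qquad w=u-v,\qquad\rho=JM^TM=I+a_0(\zeta).
\]
Since $\zeta$ is a gradient, a direct computation gives
\begin{equation}\label{w}
w=(\zeta\cdot u)e_3-\zeta_3u,\qquad\dv w=\zeta\cdot\p_3u-\zeta_3\dv u.
\end{equation}
Observe that $\dv w$ contains no derivative of $\zeta$. The identities $\p_j(J\cA_{ij})=0$ and $J\cA e_3|_\Sigma=\cN$ give $J\dv_\cA(M\varphi)=\dv\varphi$ in $\Omega$ and $M\varphi\cdot\cN=\varphi_3$ on $\Sigma$. Thus the divergence, bottom and kinematic conditions say that $v\in\cV$ and $\dt\eta=v_3$.

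Multiply the momentum equation by $JM\varphi$ with $\varphi\in\Hb$, integrate by parts, and use $\dt u=M\dt v+\dt M\,M^{-1}u$. The momentum and stress equations turn out to be equivalent to
\begin{equation}\label{weak}
(\rho\dt v,\varphi)+(\sg u,\nab\varphi)-(p,\dv\varphi)+\int_\Sigma L\eta\,\varphi_3=(f,\varphi)+(G,\nab\varphi),
\end{equation}
where, with contractions suppressed,
\begin{equation}\label{fG}
\begin{split}
f&=a(\zeta)\,u\,\nab u+a(\zeta)\,\dt\theta\,\nab u+a(\zeta)\,\dt\zeta\,u+a(\zeta)\,\nab u\,\nab\zeta,\\
G&=a_0(\zeta)\nab u+a_0(\zeta)\,\sigma\nab\zeta.
\end{split}
\end{equation}
The first three terms of $f$ are inertial. Its last term and the first term of $G$ come from $J\sg_\cA u:\nab_\cA(M\varphi)-\sg u:\nab\varphi$. The last term of $G$ is the nonlinear part of the curvature. To see this, write $H-\Delta_*\eta=\dv_*\Gamma$ on $\Sigma$, with $\Gamma=((1+\zeta_1^2+\zeta_2^2)^{-1/2}-1)(\zeta_1,\zeta_2)=O(|\zeta|^3)$, and note that
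\[
\int_\Sigma\varphi_3\dv_*\Gamma=\int_\Omega\big(\p_3\varphi_3\dv_*\Gamma-\nab_*\varphi_3\cdot\p_3\Gamma\big).
\]

The pressure does not occur in $f$ or $G$. The strong form of \eqref{weak} gives
\begin{equation}\label{press}
\rho\dt v+\nab(p-\pi)=h\ \text{ in }\Omega,\qquad p-\pi=0\ \text{ on }\Sigma,
\end{equation}
where $\pi=L\bar\eta+(\sg u-G)_{33}$ and $h=f+\dv(\sg u-G)-\nab\pi$.

\subsection{The Stokes corrector}
Let $\chi(x_3)$ be smooth, equal to $1$ for $x_3\ge-b_-/4$ and to $0$ for $x_3\le-b_-/2$. Define
\[
\psi=\mathcal{P}B\eta,\qquad U\eta=\chi\,(x_3\nab\psi-\psi e_3),\qquad\cR\eta=\dv S(L\bar\eta,U\eta).
\]

\begin{lem}\label{corr}
On $\Sigma$ we have $U\eta=-B\eta\,e_3$ and $S(L\bar\eta,U\eta)e_3=L\eta\,e_3$. For $k\ge0$,
\[
\norm{U\eta}_k+\norm{\dv U\eta}_k+\norm{\cR\eta}_k\ls\norm{L\eta}_{k-3/2}.
\]
\end{lem}
\begin{proof}
Let $U^0=x_3\nab\psi-\psi e_3$. As $\psi$ is harmonic,
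\[
\sg U^0=2x_3\nab^2\psi,\qquad\dv U^0=0,\qquad\dv\sg U^0=2\nab\p_3\psi.
\]
This gives the boundary identities. It also gives $\dv U\eta=\chi'U^0_3$ and
\[
\cR\eta=\nab\mathcal{P}(1-|D|\Lambda^{-1})L\eta+\dv\sg\big((1-\chi)U^0\big).
\]
The multiplier $1-|D|\Lambda^{-1}$ has order $-2$, and the last term is supported in $\{x_3\le-b_-/4\}$. The estimate now follows from \eqref{poisson}.
\end{proof}

Set
\begin{equation}\label{unknowns}
z=u-U\eta,\qquad q=p-L\bar\eta,\qquad W=w-U\eta,\qquad F=f-\cR\eta.
\end{equation}
By Lemma \ref{corr}, the system \eqref{geo} is equivalent to the pair of problems
\begin{gather}
\dt\eta+z\cdot\nab_*\eta+B\eta=z_3\quad\text{on }\Sigma,\label{surf}\\
v\in\cV,\qquad z=v+W,\qquad(\rho\dt v,\varphi)+(\sg z,\nab\varphi)=(F,\varphi)+(G,\nab\varphi)\quad\text{for all }\varphi\in\cV,\label{bulk}
\end{gather}
where $q$ is the pressure associated with \eqref{bulk}.

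For $1\le m\le n$ we measure $z$ and the data of \eqref{bulk} by
\begin{gather*}
\fX_m(z)=\big\Vert\,|z|_{2m+1}\big\Vert_{L^2_T},\\
\fN_m(W,F,G)=\norm{W}_{2m}+\norm{\dv W}_{2m}+|\dt W|_{2m-1}+|F|_{2m-1}+|G|_{2m}.
\end{gather*}
We shall also use the quantities
\begin{align*}
\ell_m&=\norm{L\eta}_{2m-3/2}+\sum_{j=1}^m\norm{\dt^j\eta}_{2m-2j+3/2},&e_m&=[u]_{2m}+\norm{\eta}_{2m-1/2}+\ell_m,\\
d_m&=|u|_{2m+1}+\norm{L\eta}_{2m-1/2},&\Theta_m&=\norm{u}_3\norm{\eta}_{2m+1/2}.
\end{align*}
For $m\ge2$ we have $d_m^2\ls\cD_m$, while $\ell_m$ and $e_m$ are of lower order in the sense that $e_m^2\ls\min\{\cE_m,\cD_m\}$. Lemma \ref{corr}, applied to each $\dt^j\eta$, shows that the corrector contributes only lower order data:
\begin{equation}\label{lin}
\begin{split}
\fN_m(U\eta,\cR\eta,0)+\norm{\dt^m\cR\eta}_0&\ls\ell_m,\\
|U\eta|_{2m+1}+[L\bar\eta]_{2m}&\ls\norm{L\eta}_{2m-1/2}+\ell_m.
\end{split}
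\end{equation}

\subsection{The linear surface problem}

\begin{prop}\label{transport}
Let $m\ge1$ and $s=2m+1/2$. Let $X\in L^2H^s\cap L^\infty H^{5/2}$ be a horizontal vector field on $\Sigma$, and let $g\in L^2H^s$, $\eta_0\in H^s$ and $L^{1/2}\eta_0\in H^{2m}$. Then
\[
\dt\eta+X\cdot\nab_*\eta+B\eta=g,\qquad\eta(0)=\eta_0
\]
has a unique solution in $L^\infty H^s$. It satisfies $\eta\in C([0,T];H^s)$, $L^{1/2}\eta\in C([0,T];H^{2m})$ and
\begin{gather}
\frac{d}{dt}\norm{\eta}_s\ls\gamma:=\norm{g}_s+\norm{X}_{5/2}\norm{\eta}_s+\norm{X}_s\norm{\eta}_{5/2},\label{ta}\\
\frac{d}{dt}\ns{L^{1/2}\eta}_{2m}+\frac12\ns{L\eta}_{2m-1/2}\ls\gamma^2.\label{tb}
\end{gather}
\end{prop}
\begin{proof}
The function $\xi=\Lambda^s\eta$ solves
\[
\dt\xi+X\cdot\nab_*\xi+B\xi=r:=\Lambda^sg-[\Lambda^s,X]\cdot\nab_*\eta.
\]
Write $k,l$ for frequencies and $\langle k\rangle=(1+|k|^2)^{1/2}$. We have
\[
|\langle k\rangle^s-\langle l\rangle^s|\,|l|\ls|k-l|\langle l\rangle^s+\langle k-l\rangle^s|l|,\qquad\norm{\widehat{\nab_*\phi}}_{L^1}\ls\norm{\phi}_{5/2}.
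\]
Young's inequality therefore gives $\norm{r}_0\ls\gamma$. Testing with $\xi$ and using $B\ge0$ yields \eqref{ta}.

Next we test with $B\xi$. The symbol of $B$ is $B(k)=\frac12((1-\sigma)\langle k\rangle^{-1}+\sigma\langle k\rangle)$. Treating $\langle k\rangle^{-1}$ and $\langle k\rangle$ separately, we find
\[
|lB(k)-kB(l)|\le|k-l|B(k)+|k|\,|B(k)-B(l)|\le2|k-l|\big(B(k)+B(l)\big).
\]
Symmetrizing in $k$ and $l$, we deduce
\[
|(X\cdot\nab_*\xi,B\xi)|\ls\iint|\hat X(k-l)|\,|lB(k)-kB(l)|\,|\hat\xi(l)|\,|\hat\xi(k)|\ls\norm{X}_{5/2}\norm{\xi}_0\norm{B\xi}_0,
\]
with sums in place of integrals on the torus. Since $(B\xi,\xi)=\frac12\ns{L^{1/2}\eta}_{2m}$ and $\norm{B\xi}_0=\frac12\norm{L\eta}_{2m-1/2}$, this proves \eqref{tb}.

Both estimates hold for the equation projected onto bounded frequencies, so a solution is obtained as a weak limit. It is unique by the $L^2$ estimate. For the limit, Friedrichs' commutator lemma justifies the test with $\xi$ and gives continuity in $H^s$. The test with $B\xi$ is justified, and gives the other continuity statement, because $(\dt\xi,B\xi)$ belongs to $L^2L^2\times L^2L^2$ if $\sigma>0$ and to $L^2H^{-1}\times L^2H^1$ if $\sigma=0$.
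\end{proof}

\subsection{The linear Stokes problem}
In this subsection $1\le m\le n$, and $\rho,W,F,G$ are given on $[0,T]$. We assume that $W|_{\Sigma_b}=0$, that $\fN_m=\fN_m(W,F,G)$ and $\norm{\dt^mF}_0$ belong to $L^2_T$, and that $\rho$ is symmetric with
\begin{equation}\label{rho}
\rho\ge I/2,\qquad\norm{\rho-I}_{2n-1}\le1,\qquad|\dt\rho|_{2n-1}\le R.
\end{equation}
We write
\[
y_m=\sum_{j=0}^m(\rho\dt^jv,\dt^jv),\qquad\beta_m=\sum_{j=0}^m\norm{\dt^jv}_1.
\]
For $1\le i\le j\le m$ we have $|(\dt^i\rho\,\dt^{j+1-i}v,\dt^jv)|\ls\norm{\dt^i\rho}_1\sqrt{y_m}\,\beta_m$. The Leibniz rule, Lemma \ref{time}(3) and Korn's inequality thus give
\begin{equation}\label{coerc}
\sum_{j=0}^m\Big(\langle\dt^j(\rho\dt v),\dt^jv\rangle+(\sg\dt^jv,\nab\dt^jv)\Big)\ge\frac12\frac{dy_m}{dt}+c\beta_m^2-CR\sqrt{y_m}\,\beta_m
\end{equation}
whenever $v\in H^m(0,T;\cV)$ and $\dt^m(\rho\dt v)\in L^2\cV^*$.

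\begin{lem}\label{elliptic}
If $v\in H^m(0,T;\cV)$ solves \eqref{bulk}, then at almost every time
\[
|z|_{2m+1}+[q]_{2m}\le C(\beta_m+\fN_m)+C_R\sqrt{y_m}.
\]
\end{lem}
\begin{proof}
Let $Y_0=\sum_{j\le m}\norm{\dt^jz}_1$, so that $Y_0\ls\beta_m+\fN_m$. For $1\le i\le m$ let
\[
Y_i=\sum_{j\le m-i}\big(\norm{\dt^jz}_{2i+1}+\norm{\dt^jq}_{2i}\big).
\]
Suppose that $i<m$ and $Y_i<\infty$, and let $j\le m-i-1$. By \eqref{rho}, $\norm{\dt^l\rho}_{2i+3}\le R$ for $1\le l\le j$. Hence
\[
\norm{\dt^j(\rho\dt v)}_{2i+1}\ls\norm{\dt^{j+1}v}_{2i+1}+R\sum_{l=1}^j\norm{\dt^lv}_{2i+1}.
\]
Differentiate \eqref{bulk} $j$ times and apply \eqref{stokes} with $k=2i+2$, using $\dv z=\dv W$ and $v=z-W$. We get
\[
Y_{i+1}\ls Y_i+\fN_m+R\sum_{l=1}^{m-i-1}\norm{\dt^lv}_{2i+1}<\infty.
\]
By interpolation between $H^{2i+3}$ and $L^2$, the last term is at most $\kappa(Y_{i+1}+\fN_m)+C_R\sqrt{y_m}$, with $\kappa$ a universal constant as small as we wish. We absorb $\kappa Y_{i+1}$ and conclude by induction on $i$.
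\end{proof}

\begin{prop}\label{linear}
Let $v_0,\dots,v_{m-1}\in\cV$ and $v_m\in L^2$. Suppose that \eqref{bulk} and its first $m-1$ time derivatives hold at $t=0$ when $\dt^jv(0)$ is replaced by $v_j$. If $T\le1/C_R$, then \eqref{bulk} has a unique solution $v\in H^m(0,T;\cV)$ with $v(0)=v_0$. It satisfies $\dt^jv(0)=v_j$ for $j<m$ and, with $C_*$ universal,
\begin{equation}\label{linest}
\fX_m(z)+\big\Vert[q]_{2m}\big\Vert_{L^2_T}+\norm{\dt^mv}_{L^\infty L^2}\le C_*\Big(\sum_{j=0}^m\norm{v_j}_0+\norm{\fN_m}_{L^2_T}+\norm{\dt^mF}_{L^1L^2}\Big).
\end{equation}
\end{prop}
\begin{proof}
Use Galerkin's method on increasing finite-dimensional subspaces of $\cV$ which have dense union and all contain $v_0,\dots,v_{m-1}$. The approximate solutions are $H^{m+1}$ in time. Compare the differentiated Galerkin equations at $t=0$ with the hypothesis. This shows successively that $\dt^jv(0)=v_j$ for $j<m$, and that $\dt^mv(0)$ is the $\rho(0)$-orthogonal projection of $v_m$. So $y_m(0)\ls\sum\ns{v_j}_0$.

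Test the $j$-th differentiated equation with $\dt^jv$ and sum over $j\le m$. By \eqref{coerc},
\[
\frac{dy_m}{dt}+c\beta_m^2\ls R^2y_m+\fN_m^2+\norm{\dt^mF}_0\sqrt{y_m}.
\]
For $R^2T$ small, this bounds $\sup\sqrt{y_m}+\norm{\beta_m}_{L^2_T}$ by the right side of \eqref{linest}. A weak limit solves \eqref{bulk} with the same bound, and Lemma \ref{elliptic} gives \eqref{linest} once $C_R\sqrt T\le1$. Uniqueness follows by testing the homogeneous equation with $v$.
\end{proof}

\subsection{Forcing estimates}
The next lemma is pointwise in time and uses none of the equations.

\begin{lem}\label{forcing}
Let $2\le m\le n$ and assume \eqref{small}. Then
\begin{align}
\fN_m(w,f,G)&\ls\norm{\eta}_{5/2}\,d_m+\Theta_m+C_{e_m}e_m^2,\label{n1}\\
\norm{\dt^mf}_0&\le C_{e_m}e_m\big(e_m+d_m+\norm{\dt^{m+1}\eta}_{1/2}\big),\label{n2}\\
|w|_{2m}&\ls\norm{\eta}_{5/2}|u|_{2m}+\Theta_m+e_m[u]_{2m},\label{n3}\\
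|\dt\rho|_{2m-1}+|\pi|_{2m-1}+|h|_{2m-2}&\le C_{e_m}e_m.\label{n4}
\end{align}
\end{lem}
\begin{proof}
By \eqref{poisson} and the definitions,
\begin{gather}
|Y|_{2m-1}\ls e_m\quad\text{for }Y\in\{u,\ \nab u,\ \zeta,\ \sigma\nab\zeta,\ \dt\theta,\ \dt\zeta,\ L\bar\eta\},\label{low}\\
\norm{\zeta}_2\ls\norm{\eta}_{5/2},\qquad|\zeta|_{2m}\ls\norm{\eta}_{2m+1/2}+e_m,\qquad|\nab u|_{2m}+|\sigma\nab\zeta|_{2m}\ls d_m+e_m.\notag
\end{gather}
In particular $|\nab\zeta|_{2m-2}\ls e_m$. The algebra and composition estimates of Lemma \ref{prod} now give \eqref{n4}. They also bound $\dt\zeta\,u$ and the first three terms of $f$, in the norm $|\cdot|_{2m-1}$, by $C_{e_m}e_m^2$. Estimate \eqref{n3} is \eqref{tame} applied to \eqref{w}.

Three kinds of terms remain in \eqref{n1}, and we apply \eqref{tame} to each. By \eqref{w} and \eqref{fG}, $\dv w$ and $G$ are sums of terms $a_0(\zeta)Y$ with $Y\in\{\nab u,\sigma\nab\zeta\}$. Moser's inequality gives
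\[
|a_0(\zeta)|_{2m}=\norm{a_0(\zeta)}_{2m}+|a_0'(\zeta)\dt\zeta|_{2m-2}\ls\norm{\eta}_{2m+1/2}+C_{e_m}e_m.
\]
Therefore
\begin{align*}
|a_0(\zeta)Y|_{2m}&\ls\norm{\zeta}_2\,d_m+\norm{\eta}_{2m+1/2}\norm{Y}_2+C_{e_m}e_m^2,\\
|\zeta\,\dt u|_{2m-1}&\ls\norm{\zeta}_2\,d_m+|\zeta|_{2m-1}[\dt u]_{2m-2}\ls\norm{\zeta}_2\,d_m+e_m^2,\\
|(a(\zeta)\nab u)\nab\zeta|_{2m-1}&\ls\norm{u}_3|\zeta|_{2m}+C_{e_m}e_m^2\ls\Theta_m+C_{e_m}e_m^2.
\end{align*}
The middle term of the first line is $\ls\Theta_m$ if $Y=\nab u$. If $Y=\sigma\nab\zeta$ it is $\ls e_m^2$, because $\sigma\norm{\eta}_{2m+1/2}\ls\ell_m$. This proves \eqref{n1}.

Finally, let $Z=(u,\nab u,\zeta,\nab\zeta,\dt\theta,\dt\zeta)$. Each term of $\dt^mf$ is a bounded function times a product of at least two factors $\dt^iZ$, whose orders $i$ add up to $m$. We have $\norm{\dt^iZ}_2\ls e_m$ for $i\le m-2$, $\norm{\dt^{m-1}Z}_1\ls e_m$, and $\norm{\dt^mZ}_0\ls e_m+d_m+\norm{\dt^{m+1}\eta}_{1/2}$. Now $H^2\cdot L^2\subset L^2$ and $H^1\cdot H^1\subset L^2$ give \eqref{n2}.
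\end{proof}

\subsection{Comparison results}
We next recover the full energy and dissipation from the quantities controlled by the two linear problems.

\begin{lem}\label{compare}
Let $(u,p,\eta)$ be a solution satisfying \eqref{small}, and let $2\le m\le n$. Then
\begin{align}
\sqrt{\cE_m}&\le C_{e_m}\big([u]_{2m}+\norm{\dt^mv}_0+\norm{L^{1/2}\eta}_{2m}+\Theta_m\big),\label{cE}\\
\sqrt{\cD_m}&\ls(1+e_m)\big(|z|_{2m+1}+\norm{L\eta}_{2m-1/2}+\ell_m\big)+[q]_{2m}+\fN_m(w,f,G).\label{cD}
\end{align}
Moreover, $\cE_m$ and $\cF$ are continuous in time, and $(u(t),\eta(t))$ is compatible for every $t$.
\end{lem}
\begin{proof}
We have $|u|_{2m}+|v|_{2m}\ls[u]_{2m}+\norm{\dt^mv}_0+|w|_{2m}$. By \eqref{n3} and the smallness of $\ep$, this is bounded by the right side of \eqref{cE}. Since $\dt\eta=v_3$, \eqref{ntrace} gives
\[
\sum_{j=1}^{m+1}\norm{\dt^j\eta}_{2m-2j+3/2}\ls|v|_{2m},
\]
so $e_m$ obeys the same bound. By \eqref{press}, Poincar\'e's inequality and \eqref{n4}, we have $|p|_{2m-1}\le C_{e_m}(e_m+|v|_{2m})$. This proves \eqref{cE}.

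For \eqref{cD}, the quantities $d_m$ and $[p]_{2m}$ are controlled by \eqref{unknowns} and \eqref{lin}. By \eqref{ntrace}, the time derivatives of $\eta$ in $\sqrt{\cD_m}$ are bounded by a multiple of
\[
\norm{v}_{2m}+|\dt v|_{2m-1}+\sigma\norm{v}_{2m+1}\ls d_m+\fN_m(w,f,G)+\sigma\norm{w}_{2m+1}.
\]
Moser's inequality gives $\sigma\norm{w}_{2m+1}\ls\norm{u}_{2m+1}+\norm{u}_2\,\sigma\norm{\eta}_{2m+3/2}\ls(1+e_m)d_m$.

Lemma \ref{time}(1) gives the continuity of $\dt^ju$ in $H^{2n-2j}$ for $j<n$. Proposition \ref{transport} gives that of $\eta$ in $H^{2n+1/2}$ and of $L^{1/2}\eta$ in $H^{2n}$. Lemma \ref{time}(3), applied to the $n$-th derivative of \eqref{bulk}, gives that of $\dt^nv$ in $L^2$. The other entries of $\cE_n$ are continuous functions of these, through $\dt\eta=v_3$, $u=Mv$ and \eqref{press}. Hence the actual time derivatives at any time $t$ satisfy the two conditions that define compatibility.
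\end{proof}

\section{Local in time theory}\label{local}

\subsection{Data estimates}

\begin{lem}\label{data}
Let $(u_0,\eta_0)$ be compatible and satisfy \eqref{small}, and let $v_j$ be the corresponding values of $\dt^jv(0)$. Then
\[
\sum_{j=0}^n\big(\norm{u_j}_{2n-2j}+\norm{v_j}_{2n-2j}\big)+\sum_{j=1}^n\norm{\eta_j}_{2n-2j+3/2}\le C_{\cE_0}\sqrt{\cE_0}.
\]
\end{lem}
\begin{proof}
The bound is clear for $u_0$ and $v_0$. Suppose it holds for $u_i,v_i$ with $i\le j$, where $j<n$. Then it holds for $\eta_{i+1}=v_i\cdot e_3|_\Sigma$ with $i\le j$. Compatibility gives $\mathbb{P}v_{j+1}=v_{j+1}$. Applying $\mathbb{P}\dt^j$ to \eqref{press} at $t=0$, we find
\[
v_{j+1}=\mathbb{P}\Big(\dt^jh-\sum_{i=1}^j\binom ji\dt^i\rho\;v_{j+1-i}-(\rho-I)v_{j+1}\Big).
\]
The first two terms in the parentheses involve only data that are already bounded. We estimate them in $H^{2n-2j-2}$ by \eqref{n4}, used with all later data replaced by zero. The last term has norm at most $C\ep\norm{v_{j+1}}_{2n-2j-2}$ and is absorbed. This bounds $v_{j+1}$, and then $u_{j+1}=\dt^{j+1}(Mv)(0)$ by Lemma \ref{prod}.
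\end{proof}

\subsection{The iteration}
Consider $z$ and $\eta_0$ such that $z|_{\Sigma_b}=0$, $\norm{\eta_0}_{2n-1/2}\le\ep/2$, and
\begin{equation}\label{ball}
\fX_n(z)\le R,\qquad[z(0)]_{2n}\le R,\qquad\norm{\eta_0}_{2n+1/2}+\norm{L^{1/2}\eta_0}_{2n}\le R.
\end{equation}
Let $\eta$ solve \eqref{surf} with $\eta(0)=\eta_0$, put $u=z+U\eta$, and form $\rho,W,F,G$ from $(u,\eta)$. We call these the data \emph{generated by} $z$. Below, ``$T$ small'' means $T\le1/C_R$, where the constant may also depend on $\ep$.

\begin{lem}\label{bounds}
For $T$ small, $\norm{\eta(t)-\eta_0}_{2n-1/2}\le\ep/10$ on $[0,T]$, condition \eqref{rho} holds with $C_R$ in place of $R$, and
\begin{gather}
\sup_{[0,T]}\big(e_n+\norm{\eta}_{2n+1/2}+\norm{L^{1/2}\eta}_{2n}\big)\le C_RR,\qquad\norm{d_n}_{L^2_T}\ls R,\label{b1}\\
\norm{\fN_n(w,f,G)+\fN_n(W,F,G)}_{L^2_T}\le(C\ep+C_R\sqrt T)R,\qquad\norm{\dt^nF}_{L^2L^2}\le C_RR.\label{b2}
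\end{gather}
\end{lem}
\begin{proof}
Lemma \ref{time}(1) gives $\sup[z]_{2n}\ls R$. By \eqref{ta} and Gronwall's inequality, $\sup\norm{\eta}_{2n+1/2}\ls R$ when $R\sqrt T\le1$. For $j<n$ the space $H^{2n-2j-1/2}(\Sigma)$ is an algebra, so differentiating \eqref{surf} gives
\[
\norm{\dt^{j+1}\eta}_{2n-2j-1/2}\ls R+(1+R)\sum_{i\le j}\norm{\dt^i\eta}_{2n-2j+1/2}.
\]
By induction $\sup\ell_n\le C_RR$. Differentiating once more and using $H^{3/2}\cdot H^{1/2}\subset H^{1/2}$ on $\Sigma$, we get $\norm{\dt^{n+1}\eta}_{L^2H^{1/2}}\le C_RR$.

The bound on $\dt\eta$ gives $\norm{\eta(t)-\eta_0}_{2n-1/2}\le TC_RR\le\ep/10$, so \eqref{small} holds. In \eqref{tb} we now have $\gamma\ls\norm{z}_{2n+1}+R^2$, whence
\[
\sup\norm{L^{1/2}\eta}_{2n}+\norm{L\eta}_{L^2H^{2n-1/2}}\ls R.
\]
Together with \eqref{lin} this proves \eqref{b1}. The other claims follow from Lemma \ref{forcing} and \eqref{lin}.
\end{proof}

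For a pair of such fields $z,z'$ we use a tilde for differences: $\tilde z=z-z'$, $\tilde\eta=\eta-\eta'$, and so on.

\begin{lem}\label{contract}
Let $z,z'$ satisfy \eqref{ball} with the same $\eta_0$, and let $z(0)=z'(0)$. Let $(v,Z)$ and $(v',Z')$ solve \eqref{bulk}, in the role of $(v,z)$, with the data generated by $z$ and $z'$ respectively. Suppose that $Z,Z'$ satisfy \eqref{ball} and that $\tilde v(0)=\dt\tilde v(0)=0$. Then, for $T$ small,
\[
\fX_1(\tilde Z)\le(C\ep+C_R\sqrt T)\,\fX_1(\tilde z).
\]
\end{lem}
\begin{proof}
Let $A=\fX_1(\tilde z)$, so that $\sup\norm{\tilde z}_2\ls A$. The difference $\tilde\eta$ vanishes initially and solves
\[
\dt\tilde\eta+z\cdot\nab_*\tilde\eta+B\tilde\eta=\tilde z_3-\tilde z\cdot\nab_*\eta'.
\]
Proposition \ref{transport} applies with $m=1$ and $\gamma\ls\norm{\tilde z}_3+R\norm{\tilde\eta}_{5/2}$. It gives $\sup\norm{\tilde\eta}_{5/2}+\norm{L\tilde\eta}_{L^2H^{3/2}}\ls A$. We read off $\dt\tilde\eta$ and $\dt^2\tilde\eta$ from the equation, and use $\tilde u=\tilde z+U\tilde\eta$ and \eqref{lin}. With $\tilde d=|\tilde u|_3+\norm{L\tilde\eta}_{3/2}$ and $\tilde e=\norm{\tilde u}_2+\norm{\tilde\eta}_{5/2}+\norm{\dt\tilde\eta}_{3/2}$, the result is
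\begin{equation}\label{d1}
\norm{\tilde d}_{L^2_T}\ls A,\qquad\sup\tilde e+\norm{\dt^2\tilde\eta}_{L^2H^{1/2}}\le C_RA.
\end{equation}

Since $2n\ge12$, all derivatives of $u,u',\theta,\theta'$ of order at most $5$ are bounded by $C_R$ in $L^\infty$. By \eqref{w} and \eqref{fG}, each function whose $L^2$ norm enters $\fN_1(\tilde w,\tilde f,\tilde G)$ is thus a linear combination, with coefficients bounded by $C_R$, of members of the two lists
\[
\nab^{\le2}\tilde u,\ \ \nab^{\le3}\tilde\theta,\ \ \nab^{\le2}\dt\tilde\theta\qquad\text{and}\qquad\nab^3\tilde u,\ \ \nab^{\le1}\dt\tilde u,\ \ \sigma\nab^4\tilde\theta.
\]
The first list is controlled in $L^2$ by $\tilde e$ and the second by $\tilde d$. Members of the second list occur only with coefficients of size $O(|\zeta|+|\nab\zeta|)=O(\ep)$. The function $\dt\tilde f$ involves the two lists and $\nab^{\le1}\dt^2\tilde\theta$, with coefficients bounded by $C_R$. Adding \eqref{lin}, we obtain
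\begin{equation}\label{d2}
\fN_1(\tilde W,\tilde F,\tilde G)\le C\ep\tilde d+C_R\tilde e,\qquad\norm{\dt\tilde F}_0\le C_R\big(\tilde d+\tilde e+\norm{\dt^2\tilde\eta}_{1/2}\big).
\end{equation}

The pair $(\tilde v,\tilde Z)$ solves \eqref{bulk} with data $\rho$, $\tilde W$, $\tilde F-\tilde\rho\,\dt v'$, $\tilde G$. Since $v'=Z'-W'$, we have $[v']_{2n}\le C_R$, and so $\norm{\tilde\rho\,\dt v'}_1+\norm{\dt(\tilde\rho\,\dt v')}_0\le C_R\tilde e$. Now apply Proposition \ref{linear} with $m=1$ and $v_0=v_1=0$, and insert \eqref{d1} and \eqref{d2}. The $L^1L^2$ norm in \eqref{linest} gains a factor $\sqrt T$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The proof of Theorem \ref{lwp}}
We take $\ep_0=\ep^2/4$.

\emph{Step 1: existence.} Let $z_j=u_j-U\eta_j$ for $j<n$, and define
\[
\mathcal{B}=\{z\mid z|_{\Sigma_b}=0,\ \ \dt^jz(0)=z_j\text{ for }j<n,\ \ \fX_n(z)\le R\}.
\]
By Lemmas \ref{data} and \ref{time}(2) we can choose $R=C_{\cE_0}\sqrt{\cE_0}$ so that $\mathcal{B}$ is nonempty, its elements satisfy \eqref{ball}, and $C_*\sum\norm{v_j}_0\le R/2$. By weak compactness, $\mathcal{B}$ is complete in the metric given by $\fX_1$.

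Let $z\in\mathcal{B}$. Equation \eqref{surf} says that $\dt\eta=u\cdot\cN$. By induction, then, $\dt^ju(0)=u_j$ for $j<n$ and $\dt^j\eta(0)=\eta_j$ for $j\le n$. So the time derivatives at $t=0$ of the data generated by $z$, up to order $n-1$, are those computed from the $u_j$ and $\eta_j$. Compatibility now gives the hypothesis of Proposition \ref{linear} with $m=n$.

Let $(v,Z)$ be the resulting solution. Then $Z|_{\Sigma_b}=0$ and $\dt^jZ(0)=v_j+\dt^jW(0)=z_j$ for $j<n$. By \eqref{linest} and \eqref{b2},
\[
\fX_n(Z)\le R/2+(C\ep+C_R\sqrt T)R.
\]
Fix the universal $\ep$, and then $T=T_0=1/C_R$, so that $C\ep+C_R\sqrt T\le1/2$ both here and in Lemma \ref{contract}. The map $z\mapsto Z$ is then a contraction of $\mathcal{B}$. Its fixed point solves \eqref{surf}--\eqref{bulk}, so $(z+U\eta,\,q+L\bar\eta,\,\eta)$ solves \eqref{geo}.

\emph{Step 2: the bounds.} Lemma \ref{bounds} gives $\norm{\eta}_{2n-1/2}\le\ep/\sqrt8+\ep/10<\ep/2$, which is the second part of \eqref{lbound}. The derivation of \eqref{cE} and \eqref{cD}, combined with \eqref{linest}, \eqref{b1} and \eqref{b2}, gives
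\[
\sup_{[0,T]}(\cE_n+\cF)+\int_0^T\cD_n\le C_RR^2.
\]

To estimate $\dt^{n+1}u$, note that $\varphi\mapsto M\varphi$ is an isomorphism from $L^2\cV$ onto $\cX_T$, with universal bounds. We must therefore bound $JM^T\dt^{n+1}u$ in $L^2\cV^*$. Write $JM^T\dt u=\rho\dt v+f_1$, where $f_1=a(\zeta)\dt\zeta\,u$. Then
\[
JM^T\dt^{n+1}u=\dt^n(\rho\dt v)+\dt^nf_1-\sum_{i=1}^n\binom ni\dt^i(JM^T)\,\dt^{n+1-i}u.
\]
The first term is bounded by $C_RR$ in $L^2\cV^*$ by the $n$-th derivative of \eqref{bulk}. The others are bounded by $C_RR$ in $L^2L^2$, by \eqref{n2} for $f_1$ and by $H^1\cdot H^1\subset L^2$. Hence $\cK_{2N}^\sigma(T_0)\le C_RR^2\le C\cE_0(1+\cE_0)^C$, which completes \eqref{lbound}.

\emph{Step 3: uniqueness.} We show that a solution with $\norm{\eta}_{2n-1/2}\le\ep/2$ is the only solution with its data. Suppose another agrees with it up to a time $t_0$, which we take as the initial time. For some finite $R$, both fields $z,z'$ satisfy \eqref{ball}, and each solves \eqref{bulk} with the data it generates. At time $t_0$ the values of $u$, $\eta$ and $\dt\eta=u\cdot\cN$ determine $z,\rho,F,G$, so \eqref{bulk} determines $\dt v(t_0)\in\cV$. Lemma \ref{contract} thus applies with $Z=z$ and $Z'=z'$. It shows that the two solutions agree slightly beyond $t_0$, and by continuity they agree throughout.

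\emph{Step 4: the limit $\sigma\to0$.} Under \eqref{dataconv} we have $\cE_0^\sigma\to\cE_0^0$. For small $\sigma$ the solutions therefore exist on a common interval $[0,T_0]$, with $\cK_{2N}^0$ uniformly bounded. Every sequence $\sigma\to0$ has a subsequence along which they converge weakly or weak-$*$ in the norms appearing in $\sup(\cE_n^0+\cF)+\int\cD_n^0$. By the Arzel\`a--Ascoli theorem, $u^\sigma,p^\sigma,\theta^\sigma$ and their derivatives of order at most $3$ converge locally uniformly. Also $\sigma H\to0$ uniformly. So the limit solves \eqref{geo} with $\sigma=0$ and data $(u_0,\eta_0)$.

For $\varphi\in C_c^\infty(0,T;\cV)$, the action of $\dt^{n+1}u^\sigma$ on $M^\sigma\varphi$ is $-\int_0^T(\dt^nu^\sigma,\dt(\nab\Phi^\sigma\varphi))$, and this converges too. The bounds \eqref{lbound} pass to the limit by lower semicontinuity. By Step 3 the limit does not depend on the subsequence, so the whole family converges. \qed

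\section{Global in time theory}

Let $\Sigma$ be a torus. In the first two subsections $(u,p,\eta)$ is a solution on $[0,T]$ with $\int_\Sigma\eta_0=0$ and
\begin{equation}\label{boot}
\mu:=\sup_{[0,T]}\cE_n\le\delta,
\end{equation}
where $\delta\le\ep_0/2$ is a small universal constant. Since $\frac{d}{dt}\int_\Sigma\eta=\int_\Omega\dv v=0$, the mean of $\eta$ is always zero. All the factors $C_{e_m}$ are now universal, and \eqref{rho} holds with $R\ls\sqrt\delta$ by \eqref{n4}.

\subsection{Global energy evolution}
One inequality serves both tiers of the argument.

\begin{prop}\label{energy}
If $\delta$ is small enough, then for $2\le m\le n$ and $0\le s\le t\le T$,
\begin{equation}\label{main}
\cE_m(t)+\int_s^t\cD_m\ls\cE_m(s)+\Theta_m^2(t)+\int_s^t\Theta_m^2.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{n1} and \eqref{n2},
\begin{equation}\label{nu}
\nu:=\fN_m(w,f,G)+\norm{\dt^mf}_0\ls\sqrt{\delta\cD_m}+\Theta_m.
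\end{equation}

\emph{Step 1: time derivatives.} Differentiate \eqref{weak}, restricted to $\varphi\in\cV$, $j\le m$ times and test with $\dt^jv$. As $v_3=\dt\eta$ on $\Sigma$, the boundary term is exactly $\frac12\frac{d}{dt}\ns{L^{1/2}\dt^j\eta}_0$. Put $Y=y_m+\sum_{j\le m}\ns{L^{1/2}\dt^j\eta}_0$. Using $u=v+w$, \eqref{coerc} and $R\sqrt{y_m}\ls\sqrt\delta\beta_m$, we get
\begin{equation}\label{g1}
\frac{dY}{dt}+c\beta_m^2\ls\nu^2.
\end{equation}

\emph{Step 2: spatial derivatives.} Lemma \ref{elliptic} and \eqref{lin} give
\[
|z|_{2m+1}+[q]_{2m}\ls\beta_m+\nu+\ell_m.
\]
Apply \eqref{tb} to \eqref{surf}. The horizontal traces of $z$ and $u$ agree, so $\gamma\ls\norm{z}_{2m+1}+\Theta_m$. Combining these two estimates with \eqref{cD}, we obtain
\begin{equation}\label{g2}
\frac{d}{dt}\ns{L^{1/2}\eta}_{2m}+c\cD_m\ls\beta_m^2+\nu^2+\ell_m^2+\Theta_m^2.
\end{equation}

\emph{Step 3: the lower order terms.} Let $g\in H^1(\Sigma)$ have mean zero. The field $\varphi=(-\chi'\nab_*\Delta_*^{-1}g,\ \chi g)$ lies in $\cV$, with $\varphi_3|_\Sigma=g$ and $\norm{\varphi}_1\ls\norm{g}_1$. Since $L\eta$ has mean zero, using $\varphi$ in \eqref{weak} shows that $\norm{L\eta}_{-1}\ls\beta_m+\nu$. Also $\sum_{j\le m}\norm{\dt^ju}_0\ls\beta_m+\nu$. By \eqref{ntrace} and interpolation, for any $\kappa>0$,
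\[
\ell_m\ls\norm{L\eta}_{2m-3/2}+[v]_{2m}\ls\norm{L\eta}_{2m-3/2}+[u]_{2m}+\nu\le\kappa\sqrt{\cD_m}+C(\kappa)(\beta_m+\nu).
\]
With $\kappa$ small, this removes $\ell_m^2$ from \eqref{g2}.

\emph{Step 4: conclusion.} Add a large multiple $K$ of \eqref{g1} to \eqref{g2}, insert \eqref{nu}, and take $\delta$ small. We arrive at
\[
\frac{d}{dt}\Big(KY+\ns{L^{1/2}\eta}_{2m}\Big)+c\cD_m\ls\Theta_m^2.
\]
The Leibniz rule for $v=M^{-1}u$ and $H^1\cdot H^1\subset L^2$ give $Y\ls\cE_m$. Integrate over $[s,t]$, bound $[u(t)]_{2m}$ by Lemma \ref{time}(1), and apply \eqref{cE}. This gives \eqref{main}.
\end{proof}

\subsection{Global energy estimates}

\begin{prop}\label{apriori}
If \eqref{boot} holds with $\delta$ small enough, then $\cG_{2N}^\sigma(T)\ls\cE_n(0)+\cF(0)$.
\end{prop}
\begin{proof}
Let $m=N+2$ and $k=4(n-m)=4N-8\ge4$. Since $m<n$, we have $\Theta_m^2\le\delta\ns{u}_3\le\delta\min\{\cE_m,\cD_m\}$. So \eqref{main} becomes
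\[
\cE_m(t)+\int_s^t\cD_m\ls\cE_m(s).
\]
Apart from $\ns{L^{1/2}\eta}_{2m}$, every part of $\cE_m$ is bounded by both $\cD_m$ and $\mu$. We interpolate $\norm{L^{1/2}\eta}_{2m}$ between $\norm{L^{1/2}\eta}_{2m-1/2}\ls\sqrt{\cD_m}$ and $\norm{L^{1/2}\eta}_{2n}\ls\sqrt\mu$, and find $\cE_m^{1+1/k}\ls\mu^{1/k}\cD_m$. Therefore
\[
t\,\cE_m(t)^{1+1/k}\ls\int_{t/2}^t\cE_m^{1+1/k}\ls\mu^{1/k}\cE_m(t/2).
\]
Multiplying by $t^k$, we see that $A=\sup_{t\le T}t^k\cE_m(t)$ satisfies $A^{1+1/k}\ls\mu^{1/k}A$. Hence
\begin{equation}\label{decay}
\cE_{N+2}(t)\ls\mu(1+t)^{-k}.
\end{equation}

In particular $\int_0^T\norm{u}_3\ls1$. By \eqref{lin}, $\norm{z}_{2n+1}\ls\sqrt{\cD_n}$. So \eqref{ta} gives $\frac{d}{dt}\sqrt\cF\ls\norm{u}_3\sqrt\cF+\sqrt{\cD_n}$, and
\begin{equation}\label{growth}
\cF(t)\ls\cF(0)+t\int_0^t\cD_n.
\end{equation}

By \eqref{decay} and \eqref{growth}, $\Theta_n^2(t)\ls\delta(1+t)^{-3}\big(\cF(0)+\int_0^T\cD_n\big)$. Now \eqref{main} at level $n$ yields
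\[
\mu+\int_0^T\cD_n\ls\cE_n(0)+\delta\Big(\cF(0)+\int_0^T\cD_n\Big).
\]
We absorb the last integral and substitute the result into \eqref{decay} and \eqref{growth}.
\end{proof}

\subsection{The proof of Theorem \ref{gwp}}
Fix $\delta$ as in Proposition \ref{apriori}. If $\delta_0$ is small, Theorem \ref{lwp} gives a solution that satisfies \eqref{boot} on some interval, and $\cE_n(0)+\cF(0)\ls\cE_0$. Let $T^*$ be the supremum of the $T$ such that the solution exists on $[0,T]$ and satisfies \eqref{boot}. After decreasing $\delta_0$, Proposition \ref{apriori} gives
\[
\cG_{2N}^\sigma(T)\le C\cE_0\le\delta/2\qquad\text{for all }T<T^*.
\]

Suppose that $T^*<\infty$. For $t<T^*$ the pair $(u(t),\eta(t))$ is compatible by Lemma \ref{compare}. It satisfies $\ns{\eta(t)}_{4N-1/2}\le\ep_0/2$ and $\cE_n(t)+\cF(t)\le\delta(1+T^*)$. Theorem \ref{lwp} therefore continues the solution from $t$ for a length of time independent of $t$, and hence past $T^*$. As $\cE_n$ is continuous, \eqref{boot} also persists past $T^*$, which is a contradiction. Thus $T^*=\infty$ and \eqref{gbound} holds.

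Uniqueness is Step 3 of the proof of Theorem \ref{lwp}. Since \eqref{gbound} is uniform in $\sigma$, Step 4 of that proof applies on $[0,\infty)$. It gives the convergence of the whole family and the bound \eqref{gbound} for the limit. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{ATWY} D. Altizio, I. Tice, X. Wu, T. Yasuda. The nonlinear stability regime of the viscous Faraday wave problem. arXiv:1905.04747.

\bibitem{BN} S. A. Banihashemi, H. Q. Nguyen. On large periodic traveling wave solutions to the free boundary Stokes and Navier--Stokes equations. arXiv:2601.14085.

\bibitem{B1} J. T. Beale. The initial value problem for the Navier--Stokes equations with a free surface. \emph{Comm. Pure Appl. Math.} 34 (1981), 359--392.

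\bibitem{B2} J. T. Beale. Large-time regularity of viscous surface waves. \emph{Arch. Rational Mech. Anal.} 84 (1984), 307--352.

\bibitem{Gui} G. Gui. Lagrangian approach to global well-posedness of the viscous surface wave equations without surface tension. arXiv:1911.06506.

\bibitem{GP} M. G\"unther, G. Prokert. Existence results for the quasistationary motion of a free capillary liquid drop. \emph{Z. Anal. Anwend.} 16 (1997), 311--348.

\bibitem{GT1} Y. Guo, I. Tice. Local well-posedness of the viscous surface wave problem without surface tension. \emph{Anal. PDE} 6 (2013), 287--369.

\bibitem{GT2} Y. Guo, I. Tice. Almost exponential decay of periodic viscous surface waves without surface tension. \emph{Arch. Ration. Mech. Anal.} 207 (2013), 459--531.

\bibitem{PS} J. Pr\"uss, G. Simonett. Analytic solutions for the two-phase Navier--Stokes equations with surface tension and gravity. arXiv:0908.3332.

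\bibitem{SS} V. A. Solonnikov, V. E. \v{S}\v{c}adilov. On a boundary value problem for a stationary system of Navier--Stokes equations. \emph{Proc. Steklov Inst. Math.} 125 (1973), 186--199.

\bibitem{TW} Z. Tan, Y. Wang. Zero surface tension limit of viscous surface waves. \emph{Comm. Math. Phys.} 328 (2014), 733--807. arXiv:1212.1017.

\bibitem{W} Y. Wang. Anisotropic decay and global well-posedness of viscous surface waves without surface tension. arXiv:1911.03812.

\bibitem{Wu} L. Wu. Well-posedness and decay of the viscous surface wave. \emph{SIAM J. Math. Anal.} 46 (2014), 2084--2135.

\end{thebibliography}

\end{document}
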